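\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\Proof{\underline{Proof}\ \ }
\def\fdm{\hfill$\Box$\vskip 3mm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notas}[thm]{Notations}

\begin{document}
\parindent=0mm
\parskip=2mm

\title{Optimal constants in the law of the iterated logarithm for the discrepancy of lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Philipp, the discrepancy of $(n_kx)$ obeys a bounded law of the iterated logarithm when $(n_k)$ is lacunary. We show that the best lower bounds in this law are $1/2$ for the discrepancy and $1/\sqrt{12}$ for the star discrepancy, and we answer three questions of Aistleitner and Fukuyama. The method consists in freezing a slow variable, as in the example of Erd\H{o}s and Fortet. It also gives sharp upper bounds.
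\end{abstract}

\section*{Introduction}

Let $(n_k)$ be a sequence of positive integers which is lacunary:
\begin{equation}\label{had}
n_{k+1}/n_k\ge q>1,\qquad k\ge1.
\end{equation}
For $0\le a<b\le 1$ put $\chi_{a,b}(x)=1_{[a,b)}(\{x\})-(b-a)$, and put $\chi_t=\chi_{0,t}$. The discrepancy and the star discrepancy of $(n_kx)$ are defined by
$$ND_N(x)=\sup_{a<b}\Big|\sum_{k\le N}\chi_{a,b}(n_kx)\Big|,\qquad
ND_N^*(x)=\sup_{t}\Big|\sum_{k\le N}\chi_{t}(n_kx)\Big|.$$
With $\omega(N)=\sqrt{2N\log\log N}$, let
$$\Lambda(x)=\limsup_N\frac{ND_N(x)}{\omega(N)},\qquad
\Lambda^*(x)=\limsup_N\frac{ND^*_N(x)}{\omega(N)}.$$
For independent uniform points both limits equal $1/2$. In 1975 Philipp \cite{Ph75}, proving a conjecture of Erd\H{o}s and G\'al, showed that
\begin{equation}\label{phil}
\frac1{4\sqrt2}\le\Lambda^*\le\Lambda\le C(q)\quad\hbox{a.e.}
\end{equation}
Exact values were found later by Fukuyama \cite{Fu08} for geometric progressions, and by Aistleitner \cite{Ai13} when the numbers of solutions of the equations $jn_k-j'n_l=c$ have regular asymptotics. They need not be constant: $\Lambda^*$ depends on $x$ for the sequence $2^k-1$ of Erd\H{o}s and Fortet \cite{FuMy12}.

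The lower bound in (\ref{phil}) was studied by Aistleitner and Fukuyama \cite{AiFu15}. They proved that $\Lambda\ge1/(2\sqrt2)$ a.e., and found a sequence for which $\Lambda^*=\sqrt2/3$ on an interval. They left three problems open. Can $\|\Lambda^*\|_2$ be smaller than $1/2$? Can $\Lambda^*$ be smaller than $1/2$ almost everywhere? Can $\Lambda$ be smaller than $1/2$ on a set of positive measure? They showed that no sequence with the arithmetic regularity required in \cite{Ai13} has one of these properties.

We prove in Section \ref{general} that, for every lacunary sequence,
$$\Lambda\ge\frac12\ \hbox{ a.e.},\qquad \Lambda^*>\frac1{\sqrt{12}}\ \hbox{ a.e.},\qquad \|\Lambda^*\|_2\ge\frac12 .$$
So the three answers are negative. The three constants are optimal. For $1/\sqrt{12}$ this requires a construction with random sets of primes, given in Section \ref{optimal}.

For the upper constant, Fukuyama and Mitsuhata \cite{FuMi12} obtained a bound of order $(q-1)^{-1/2}$ as $q\to1$, and an optimal bound was given in \cite{AFF13} under a Diophantine hypothesis. In Section \ref{upper} we show, with no such hypothesis, that
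$$\Lambda\le\frac12\sqrt{\frac{q+1}{q-1}}\quad\hbox{a.e.},$$
which is sharp for odd integers $q$. We also show that the best constant $C(q)$ has order $\log\log\frac1{q-1}$ as $q\to1$.

Our starting point is the treatment of the Erd\H{o}s--Fortet example by Conze and Le Borgne \cite{CoLB11}. In $\sum\varphi(2^kx-x)$ they regard the second $x$ as a slow variable and freeze it on small sets. A limit theorem valid under densities concentrated on these sets then produces a local variance. We apply this idea first to explicit sequences, in Section \ref{model}. For a general lacunary sequence there is no explicit slow variable and the local variance need not converge. We show that it can still be frozen, because it is not affected by the change of measure which produces the deviations of size $\omega(N)$.

Throughout, $\mu$ is the Lebesgue measure on $\TT=\RR/\ZZ$, $e(x)=e^{2\pi ix}$ and $\|g\|_A=\sum_j|\hat g(j)|$. The letter $\varphi$ denotes a real centered function of bounded variation on $\TT$, $\varphi^{[d]}$ is its Fourier sum of order $d$, and $\varphi_y(x)=\varphi(x+y)$. We write
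$$S_N\varphi(x)=\sum_{k\le N}\varphi(n_kx),\qquad \Lambda_\varphi(x)=\limsup_N|S_N\varphi(x)|/\omega(N).$$

\section{Modified sums of Erd\H{o}s--Fortet type}\label{model}

\subsection{Known results}

We will use the following two theorems, valid under (\ref{had}).

\begin{thm}[Weiss \cite{We59}]\label{weiss}
If $(a_k)$ is a bounded complex sequence and $A_N=\frac12\sum_{k\le N}|a_k|^2\to\infty$, then
$$\limsup_N\Big|\sum_{k\le N}{\rm Re}\,(a_ke(n_kx))\Big|\big/\omega(A_N)=1\quad\hbox{a.e.}$$
In particular $\Lambda_\varphi\le\|\varphi\|_A$ a.e. when $\varphi$ is a trigonometric polynomial.
\end{thm}

\begin{thm}\label{reduc}
a) {\rm(\cite[Lemma 3.1]{Ai10}, after \cite{Ta62,Ph75})} There is $C$, independent of $d$, such that $\Lambda_{\varphi-\varphi^{[d]}}\le Cd^{-1/4}$ a.e.

b) {\rm(\cite{Fu08,Fu10,FuMy12})} Almost everywhere, $\Lambda=\sup\Lambda_{\chi_{a,b}}$ and $\Lambda^*=\sup\Lambda_{\chi_t}$, the suprema being taken over rational $a,b,t$.
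\end{thm}

\subsection{Freezing the slow variable}

Let $m_1<\dots<m_M$ be positive integers and let $c_1,\dots,c_M$ be integers. If $B$ is a large integer and $B_b=B^{b^2}$, the sequence
\begin{equation}\label{seq}
n_{(b-1)M+i}=m_iB_b+c_i,\qquad b\ge1,\ 1\le i\le M,
\end{equation}
is lacunary. Its local variance at $x$ is
$$\sigma_x^2(\varphi)=\frac1M\int_0^1\Big(\sum_{i=1}^M\varphi(m_iy+c_ix)\Big)^2dy .$$
The next statement is a special case of the results of \cite{Ai13}. We prove it by the argument of \cite{CoLB11}, which shows the method in its simplest form.

\begin{prop}\label{freeze}
For the sequence (\ref{seq}) we have, for almost every $x$,
$$\Lambda_\varphi(x)=\sigma_x(\varphi),\qquad \Lambda^*(x)=\sup_t\sigma_x(\chi_t),\qquad \Lambda(x)=\sup_{a<b}\sigma_x(\chi_{a,b}).$$
\end{prop}
\Proof First let $\varphi$ be a trigonometric polynomial. Write
$$F(y,z)=\sum_i\varphi(m_iy+c_iz)=\sum_{0<|\xi|\le D}a_\xi(z)e(\xi y),$$
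so that $S_{nM}\varphi(x)=\sum_{b\le n}F(B_bx,x)$. For fixed $z$, the series $\sum_bF(B_bx,z)$ is a lacunary trigonometric series, up to finitely many terms. By Theorem \ref{weiss}, for almost every $x$ and all rational $z$,
$$\limsup_n\Big|\sum_{b\le n}F(B_bx,z)\Big|\big/\omega(nM)=\sigma_z(\varphi).$$
Replacing $z$ by $x$ changes the sum by at most
$$\sum_\xi|a_\xi(x)-a_\xi(z)|\,\Big|\sum_{b\le n}e(\xi B_bx)\Big|,$$
and the inner sums are $O(\omega(n))$ a.e. Letting $z\to x$ gives $\Lambda_\varphi(x)=\sigma_x(\varphi)$. Since $\sigma_x$ is a continuous seminorm on $L^2$, the other assertions follow from Theorem \ref{reduc}. \fdm

For $M=1$ we get $\Lambda=\Lambda^*=1/2$. The example of \cite{AiFu15} corresponds to the pairs $(m_i,c_i)=(1,0),(3,-1)$.

\section{Generalization to arbitrary lacunary sequences}\label{general}

In general $\Lambda_\varphi$ can be much larger than the variance suggests \cite{AFP23}. Our aim is to show that it is never smaller.

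\subsection{Riesz products}

\begin{defi}\label{sep}
{\rm A {\it polynomial density} is a trigonometric polynomial $\rho\ge0$ with integral $1$. A sequence $(Y_b)_{b\ge1}$ of real trigonometric polynomials is {\it separated, with bound $K$}, if $\|Y_b\|_A\le K$ and there are integers $1\le\alpha_b\le\beta_b$, with $\alpha_{b+1}\ge4\beta_b$, such that the spectrum of $Y_b$ lies in $\{\alpha_b\le|j|\le\beta_b\}$.}
\end{defi}

\begin{notas}
{\rm For a separated sequence and $|s|K\le1/2$, we put
$$T_n=\sum_{b\le n}Y_b,\quad V_n=\sum_{b\le n}Y_b^2,\quad R_{s,n}=\prod_{b\le n}(1+sY_b),\quad \Gamma=\limsup_n\frac{|T_n|}{\omega(n)}.$$}
\end{notas}

Such products have been used for lacunary sums since Salem and Zygmund \cite{SaZy47}. Taylor's formula gives
\begin{equation}\label{taylor}
|\log R_{s,n}-sT_n+\tfrac12s^2V_n|\le n|s|^3K^3 .
\end{equation}

\begin{lem}\label{riesz}
Let $\rho$ be a polynomial density of degree $\beta_0\le\alpha_1/4$. Then $\rho R_{s,n}$ is a polynomial density and, for every trigonometric polynomial $g$,
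$$\Big|\int g\,\rho R_{s,n}\,d\mu-\int g\,\rho\,d\mu\Big|\le|s|K\|g\|_A .$$
\end{lem}
\Proof Put $\rho_b=\rho R_{s,b}\ge0$. Its degree is at most $\beta_0+\dots+\beta_b\le\frac43\beta_b$. Hence the spectrum of $\rho_b-\rho_{b-1}=sY_b\rho_{b-1}$ lies in
\begin{equation}\label{ann}
\{\tfrac23\alpha_b\le|j|\le\tfrac43\beta_b\}.
\end{equation}
These sets do not contain $0$, so $\rho_b$ has integral $1$ and $|\hat\rho_b|\le1$. Consequently the Fourier coefficients of $\rho_b-\rho_{b-1}$ are bounded by $|s|K$. As the sets (\ref{ann}) are disjoint, the same bound holds for $\rho_n-\rho$. \fdm

We now use Cram\'er's change of measure. The point is that, by Lemma \ref{riesz}, it moves $T_n$ and leaves the law of $V_n/n$ almost unchanged.

\begin{prop}\label{dev}
Let $K>0$ and $0<u<v$. There is $\ell_0=\ell_0(K,u,v)$ with the following property. Let $(Y_b)$ and $\rho$ be as in Lemma \ref{riesz}. If $\ell\ge\ell_0$, $n\ge\ell^4$ and $\int V_n\rho\,d\mu\ge vn$, then
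$$(\rho\mu)\{T_n\ge\sqrt{2un\ell}\}\ge e^{-\ell}.$$
\end{prop}
\Proof All constants, and all terms $o(1)$ as $\ell\to\infty$, depend only on $K,u,v$. Put $w=V_n/n$ and $\nu_s=R_{s,n}\rho\mu$. We have $0\le w\le K^2$ and $\|w\|_A\le K^2$.

Let $u_1=(u+v)/2$. Choose $\delta>0$ such that $(z-2\delta)/\sqrt{z+3\delta}>\sqrt u$ for all $z\ge u_1$. Since $\nu_0\{w\ge u_1\}\ge(v-u_1)/K^2$, there are a constant $c>0$ and a point $z$ of the finite set $\{u_1,u_1+\delta,\dots\}\cap[0,K^2]$ such that
$$\nu_0\{z\le w\le z+\delta\}\ge3c .$$
Define $s>0$ by $ns^2(z+3\delta)=2\ell$. Then $s=o(1)$ and $ns^3=o(1)$.

For a fixed polynomial $p$, the norm $\|p(w)\|_A$ is bounded, so Lemma \ref{riesz} gives $\int p(w)\,d\nu_s-\int p(w)\,d\nu_0=o(1)$. By the Weierstrass theorem this remains true for a fixed continuous function $p$. Taking $0\le p\le1$, equal to $1$ on $[z,z+\delta]$ and supported in $[z-2\delta,z+2\delta]$, we obtain for large $\ell$
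\begin{equation}\label{level}
\nu_s\{|w-z|\le2\delta\}\ge2c .
\end{equation}
For $r=\pm n^{-1/2}$ we have $\int(R_{s+r,n}/R_{s,n})\,d\nu_s=1$ and, by (\ref{taylor}),
$$\log(R_{s+r,n}/R_{s,n})=r(T_n-nsw)-w/2+o(1).$$
Hence $\int\exp(\pm(T_n-nsw)/\sqrt n)\,d\nu_s\le e^{K^2/2+1}$. Together with (\ref{level}), this shows that for a suitable constant $A$ the set
$$E=\{|w-z|\le2\delta,\ |T_n-nsw|\le A\sqrt n\}$$
satisfies $\nu_s(E)\ge c$. On $E$ we have, for large $\ell$,
$$T_n\ge\sqrt{2n\ell}\,\frac{z-2\delta}{\sqrt{z+3\delta}}-A\sqrt n\ge\sqrt{2un\ell},\qquad
\log R_{s,n}\le\frac{z+2\delta}{z+3\delta}\,\ell+O(\sqrt\ell).$$
Therefore $\nu_0(E)=\int_ER_{s,n}^{-1}\,d\nu_s\ge e^{-\ell}$ for large $\ell$. \fdm

\subsection{A general result}

We apply Proposition \ref{dev} with densities concentrated on the atoms of finer and finer partitions, as is done for the central limit theorem in \cite[Section 3]{CoLB11}.

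\begin{prop}\label{lilsep}
Let $(Y_b)$ be separated, let $L\ge1$ be an integer and put $N_j=j!/L$ for $j\ge L$. For every polynomial density $\rho$,
$$\int\Gamma^2\rho\,d\mu\ge\limsup_J\frac1J\sum_{j=L}^J\frac1{N_j}\int T_{N_j}^2\,\rho\,d\mu .$$
\end{prop}
\Proof Only large values of $j$ matter. Let ${\cal P}_j$ be the partition into dyadic intervals of length $h_j$, where $1/2<h_j\beta_{N_j}\le1$. Let $\Delta_j$ be the set of integers $b$ with $N_{j-1}+j<b\le N_j$, so that $|\Delta_j|\sim N_j$. Put
$$Z_j=\sum_{b\in\Delta_j}Y_b,\quad w_j=\frac1{|\Delta_j|}\sum_{b\in\Delta_j}Y_b^2,\quad v_j=\EE(w_j\,|\,{\cal P}_{j-1}),\quad \bar v=\limsup_J\frac1J\sum_{j\le J}v_j .$$
Thus $v_j$ is the local variance, frozen on the atoms of ${\cal P}_{j-1}$. We claim that
\begin{equation}\label{claim}
\Gamma^2\ge\bar v\quad\hbox{a.e.}
\end{equation}

Fix rational numbers $0<u<v$. Let $I$ be an atom of ${\cal P}_{j-1}$ on which $v_j\ge v$. Let $\rho_I$ be the Fej\'er mean of $f=1_I/\mu(I)$ of order $\beta_0=4^j\beta_{N_{j-1}}$. Since $\|f(\cdot+y)-f\|_1\le2(|y|/\mu(I))^{1/2}$, we have
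$$\|\rho_I-f\|_1\le C(\beta_0\mu(I))^{-1/2}=O(2^{-j}).$$
So $\int w_j\rho_I\,d\mu\ge(u+v)/2$ for large $j$. Moreover $\alpha_b\ge4\beta_0$ for $b\in\Delta_j$. Proposition \ref{dev} applies to $\rho_I$ and $(Y_b)_{b\in\Delta_j}$, with $\ell=\log j$. It gives, for large $j$ and uniformly in $I$,
$$\mu(I)^{-1}\mu\big(I\cap\{Z_j\ge\sqrt{2u|\Delta_j|\log j}\}\big)\ge\frac1j-O(2^{-j})\ge\frac1{2j}.$$
Let $E_j$ be the union of the atoms of ${\cal P}_j$ which meet $\{Z_j\ge\sqrt{2u|\Delta_j|\log j}\}$. Since $\|Z_j'\|_\infty=O(\beta_{N_j})$, the oscillation of $Z_j$ on these atoms is bounded. As $\log\log N_j\sim\log j$, it follows that $Z_j\ge(\sqrt u-o(1))\,\omega(N_j)$ on $E_j$.

If $\bar v(x)>v$, the set of $j$ with $v_j(x)\ge v$ has positive upper density, because the $v_j$ are uniformly bounded. The sum of $1/j$ over this set diverges, hence $\sum_j\mu(E_j|{\cal P}_{j-1})(x)=\infty$. By L\'evy's conditional Borel--Cantelli lemma, almost every such $x$ belongs to infinitely many $E_j$. Now $Z_j=T_{N_j}-T_{N_{j-1}+j}$ and $\omega(N_{j-1}+j)=o(\omega(N_j))$. So either $\Gamma(x)=\infty$, or the second term is negligible and $\Gamma(x)\ge\sqrt u$. This proves (\ref{claim}).

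By Fatou's lemma for the bounded functions $v_j$,
$$\int\bar v\rho\,d\mu\ge\limsup_J\frac1J\sum_{j\le J}\int v_j\rho\,d\mu .$$
Since $\rho$ is uniformly continuous,
$$\int v_j\rho\,d\mu=\int w_j\rho\,d\mu+o(1)=\frac1{N_j}\int V_{N_j}\rho\,d\mu+o(1).$$
Finally $\int Y_bY_{b'}\rho\,d\mu=0$ if $b'<b$ and $b$ is large. Hence $\int V_n\rho\,d\mu=\int T_n^2\rho\,d\mu+O(1)$, and the result follows. \fdm

Let us return to the sums $S_N\varphi$. Suppose that $\varphi$ is a trigonometric polynomial of degree at most $d$. Take integers $L>g\ge1$ with $q^g\ge4d$, and put
\begin{equation}\label{blocks}
Y_b(x)=\sum_{(b-1)L<k\le bL-g}\varphi(n_kx).
\end{equation}
This sequence is separated, with $\alpha_b=n_{(b-1)L+1}$, $\beta_b=d\,n_{bL-g}$ and $K=L\|\varphi\|_A$. The omitted $n_k$ form a lacunary sequence, and there are $gn$ of them with $k\le nL$. Therefore, by orthogonality and Theorem \ref{weiss},
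\begin{equation}\label{gaps}
\|S_{nL}\varphi-T_n\|_2\le\|\varphi\|_A\sqrt{gn},\qquad
\Big|\Lambda_\varphi-\frac{\Gamma}{\sqrt L}\Big|\le\|\varphi\|_A\sqrt{\frac gL}\quad\hbox{a.e.}
\end{equation}

For general $\varphi$ and a polynomial density $\rho$, we define the seminorm $\bar\sigma_\rho$ by
$$\bar\sigma_\rho^2(\varphi)=\limsup_J\frac1J\sum_{j\le J}\frac1{j!}\int(S_{j!}\varphi)^2\rho\,d\mu .$$
Deleting finitely many $n_k$ does not change $\bar\sigma_\rho$, $\Lambda_\varphi$, $\Lambda$ or $\Lambda^*$. So, once $\rho$ is given, we may assume that
\begin{equation}\label{deg}
\min(1,q-1)\,n_1>\deg\rho .
\end{equation}
Let $\varphi^{(s)}$ be the part of the Fourier series of $\varphi$ with $2^s\le|j|<2^{s+1}$. We have $\|\varphi^{(s)}\|_2\le C2^{-s/2}$, where $C$ depends only on the variation of $\varphi$.

\begin{lem}\label{ltwo}
Under (\ref{deg}), $\|S_N\varphi\|_{L^2(\rho\mu)}\le C\sqrt N\sum_{s\ge0}\|\varphi^{(s)}\|_2$, where $C$ depends only on $q$.
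\end{lem}
\Proof Fix $s$. In $L^2(\rho\mu)$ the functions $\varphi^{(s)}(n_k\cdot)$ have norm $\|\varphi^{(s)}\|_2$, and two of them are orthogonal as soon as $n_l\ge4n_k$. Indeed, in both cases all nonzero frequencies of the product exceed $\deg\rho$ in modulus. This proves the bound for $\varphi^{(s)}$, and we sum over $s$. \fdm

\begin{thm}\label{main}
For every lacunary sequence, every centered function $\varphi$ of bounded variation and every polynomial density $\rho$,
$$\int\Lambda_\varphi^2\,\rho\,d\mu\ge\bar\sigma_\rho^2(\varphi).$$
\end{thm}
\Proof If $\varphi$ is a trigonometric polynomial, Proposition \ref{lilsep} and (\ref{gaps}) give
$$\bar\sigma_\rho(\varphi)\le\|\Lambda_\varphi\|_{L^2(\rho\mu)}+(1+\|\rho\|_\infty^{1/2})\|\varphi\|_A\sqrt{g/L},$$
and we let $L\to\infty$. In general we apply this to $\varphi^{[d]}$. As $d\to\infty$, we have $\|\Lambda_\varphi-\Lambda_{\varphi^{[d]}}\|_\infty\to0$ by Theorem \ref{reduc}, and $\bar\sigma_\rho(\varphi-\varphi^{[d]})\to0$ by Lemma \ref{ltwo}. \fdm

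\subsection{Application}

The arguments for a) and c) below, averaging over translations and positivity of the sine coefficients, are those used in \cite{AiFu15} for regular sequences.

\begin{thm}\label{lower}
For every $q>1$ there is $c_q>0$ such that every sequence satisfying (\ref{had}) has the following properties:

a) $\Lambda\ge1/2$ a.e.;

b) $(\Lambda^*)^2\ge1/12+c_q$ a.e.;

c) $\int(\Lambda^*)^2\,d\mu\ge1/4$.
\end{thm}
\Proof Let $\rho$ be a polynomial density, and assume (\ref{deg}). For $j\ne0$ and $k\neq l$ we have $|j(n_k-n_l)|>\deg\rho$. So Parseval's formula in the variable $y$ gives
\begin{equation}\label{aver}
\int_0^1\!\!\int(S_N\varphi_y)^2\rho\,d\mu\,dy=\sum_{j\ne0}|\hat\varphi(j)|^2\int\Big|\sum_{k\le N}e(jn_kx)\Big|^2\rho(x)\,dx=N\|\varphi\|_2^2 .
\end{equation}

a) Take $\varphi=\chi_{1/2}$. Each $\varphi_y$ is of the form $\pm\chi_{a,b}$, so $\Lambda\ge\Lambda_{\varphi_y}$. We use Theorem \ref{main}, then Fatou's lemma, which applies by Lemma \ref{ltwo}, and then (\ref{aver}):
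$$\int\Lambda^2\rho\,d\mu\ge\int_0^1\bar\sigma_\rho^2(\varphi_y)\,dy\ge\|\varphi\|_2^2=\frac14 .$$
Taking for $\rho$ the translates of the Fej\'er kernels, we see that all Fej\'er means of the bounded function $\Lambda^2$ are at least $1/4$. They converge to $\Lambda^2$ almost everywhere.

b) Let $\psi(x)=\{x\}-1/2$. Then $\chi_t=\psi_{-t}-\psi$ and $\int_0^1S_N\psi_{-t}\,dt=0$, hence
\begin{equation}\label{anchor}
\int_0^1(S_N\chi_t)^2\,dt=\int_0^1(S_N\psi_y)^2\,dy+(S_N\psi)^2 .
\end{equation}
As above, (\ref{aver}) gives $\int_0^1\bar\sigma_\rho^2(\chi_t)\,dt\ge\|\psi\|_2^2=1/12$. We have $\|\chi_t^{(s)}\|_2\le\min(\sqrt t,C2^{-s/2})$. So by Lemma \ref{ltwo} there is $\delta\in(0,1)$, depending only on $q$, such that $\bar\sigma_\rho^2(\chi_t)\le1/24$ for $t\le\delta$. For the other values of $t$ we use Theorem \ref{main} and $\Lambda_{\chi_t}\le\Lambda^*$. This gives
$$\frac1{12}\le\frac\delta{24}+(1-\delta)\int(\Lambda^*)^2\rho\,d\mu,$$
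hence $\int(\Lambda^*)^2\rho\,d\mu\ge1/12+\delta/24$. We conclude as in a).

c) The function $\chi_{1/2}$ is a sine series with nonnegative coefficients. Hence the functions $\chi_{1/2}(n_k\cdot)$ have nonnegative correlations, and $\|S_N\chi_{1/2}\|_2^2\ge N/4$. It remains to apply Theorem \ref{main} with $\rho=1$. \fdm

{\it The possible values of the constant}

The sequence (\ref{seq}) with $M=1$ shows that a) and c) are optimal. More precisely, Fukuyama and Watada \cite{FuWa12} proved that for every number at least $1/2$ there is a lacunary sequence for which $\Lambda$ equals this number almost everywhere. By a), no other constant occurs.

\section{Optimality of the constant $1/\sqrt{12}$}\label{optimal}

\subsection{Profiles}

\begin{defi}
{\rm A {\it pattern} is a finite family $(m_i,\theta_i)_{i\le M}$, where the $m_i$ are distinct positive integers and $\theta_i\in\TT$. Its {\it profile} is the continuous function
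$$f(t)=\frac1M\int_0^1\Big(\sum_i\chi_t(m_iy+\theta_i)\Big)^2dy,\qquad t\in[0,1].$$
We denote by ${\cal S}$ the closure of the set of profiles in $C[0,1]$.}
\end{defi}

In view of Proposition \ref{freeze}, we look for a profile with maximum close to $1/12$. As in (\ref{anchor}), the mean of a profile is $1/12+M^{-1}\|\sum_i\psi(m_i\cdot+\theta_i)\|_2^2$. So the last term must be small and the profile must be almost flat. The pattern $m_i=2^i$, $\theta_i=1/2$ meets the first requirement, because $\psi(y+1/2)=\psi(2y)-\psi(y)$. But its profile equals $1/4$ at $t=1/2$. We will replace the prime $2$ by a random set of large primes.

\begin{lem}\label{convex}
The set ${\cal S}$ is convex.
\end{lem}
\Proof It is enough to show that the half sum of two profiles belongs to ${\cal S}$. Let the two patterns have sizes $M$ and $M'$. Take $M'$ copies of the first and $M$ copies of the second. Multiply the integers of the $r$-th copy by $B^r$, which does not change its profile. For large $B$ the union of the copies is a pattern. Since $|\hat\chi_t(j)|\le1/|j|$, we have
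$$\Big|\int_0^1\chi_t(my+\theta)\chi_t(m'y+\theta')\,dy\Big|\le\sum_{jm=j'm'\ne0}\frac1{|jj'|}\le\frac{4m}{m'} .$$
So the correlations between different copies tend to $0$ as $B\to\infty$, uniformly in $t$. \fdm

For a finite set $P$ of primes, let $\langle P\rangle$ be the set of positive integers with all prime factors in $P$, including $1$. For $\theta\in\TT$ and $h\ge1$, put
$$G_h(t)=\sum_{u\in\langle P\rangle}\frac{1-e(-hut)}{u}\,e(hu\theta).$$
The next lemma uses the multiplicative boxes of G\'al \cite{Ga49}.

\begin{lem}\label{box}
The function $f_{P,\theta}=\frac1{2\pi^2}\sum_h h^{-2}|G_h|^2$, where $h\ge 1$ runs over the integers with no prime factor in $P$, belongs to ${\cal S}$.
\end{lem}
\Proof Let ${\cal M}=\{\prod_{p\in P}p^{e_p}:0\le e_p<r\}$ and consider the pattern $(m,\theta)_{m\in{\cal M}}$. Every positive integer is uniquely of the form $hu$, with $h$ as in the statement and $u\in\langle P\rangle$. By Parseval's formula the profile is
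\begin{equation}\label{boxprof}
2\sum_h\sum_{u,u'\in\langle P\rangle}\hat\chi_t(hu)\,\overline{\hat\chi_t(hu')}\;e(h(u-u')\theta)\,\frac{|u{\cal M}\cap u'{\cal M}|}{|{\cal M}|},
\end{equation}
where $\hat\chi_t(j)=(1-e(-jt))/(2\pi ij)$. The last fraction tends to $1$ as $r\to\infty$. The series is dominated, uniformly in $t$, by the convergent series $\sum h^{-2}(uu')^{-1}$. \fdm

\subsection{A random set of primes}

We use two facts about primes. The first is Mertens' theorem in progressions: $\sum 1/p$, taken over $p\le X$ with $p\equiv1\bmod Q$, equals $\phi(Q)^{-1}\log\log X+c(Q)+o(1)$, where $\phi$ is Euler's function. The second is Vinogradov's theorem \cite{Vi54}: $\sum_{p\le X}e(p\alpha)=o(X/\log X)$ for every irrational $\alpha$. Their role is the same as in the proof by Kamae and Mend\`es France \cite{KaMF78} that the integers $p-1$ form a van der Corput set.

\begin{prop}\label{random}
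For every probability measure $\nu$ on $[0,1]$, we have $\inf_{f\in{\cal S}}\int f\,d\nu\le1/12$.
\end{prop}
\Proof Fix an integer $H\ge1$. Choose $Q\geq 1$ such that the set
$${\cal E}=\{t\in\QQ\cap[0,1]:Qt\notin\ZZ\}$$
has $\nu$-measure at most $1/H$. Let $\kappa=\exp(5H\phi(Q))$. For an integer $X$, which will tend to infinity, put
$$\Pi=\{p\hbox{ prime}:X<p\le X^\kappa,\ p\equiv1\bmod Q\},\qquad\lambda=\sum_{p\in\Pi}\frac1p,\qquad Z=\sum_{u\in\langle\Pi\rangle}\frac1u .$$
Then $\lambda\to5H$. So we may assume that $4H\le\lambda\le6H$, and $Z\le e^{2\lambda}$ stays bounded. Detecting the congruence by additive characters and summing by parts, we deduce from Vinogradov's theorem that
\begin{equation}\label{vino}
\sum_{p\in\Pi}\frac{e(p\alpha)}p\to0\qquad\hbox{for every irrational }\alpha .
\end{equation}
The function
$$\varpi(y)=\frac12-\frac1\lambda\sum_{0<|k|\le H}e(ky)$$
takes its values in $[0,1]$, and $\|\varpi\|_A\le1$. Choose $\theta$ uniformly in $\TT$. Given $\theta$, form $P\subset\Pi$ by keeping each $p$ independently with probability $\varpi((p-1)\theta)$.

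Fix $h\ge1$ and $t$, and write $\gamma_u=1-e(-hut)$. We claim that, as $X\to\infty$,
\begin{equation}\label{key}
\EE\,|G_h(t)-e(h\theta)\tau_h|^2\to0,\qquad\hbox{where}\quad\tau_h=\gamma_1+\hat\varpi(-h)\sum_{p\in\Pi}\frac{\gamma_p}p .
\end{equation}

Given $\theta$, the events $u\in\langle P\rangle$ and $u'\in\langle P\rangle$ are independent if $u$ and $u'$ are coprime. Hence the conditional variance of $G_h(t)$ is at most $4\sum_{p\in\Pi}(Z/p)^2\le4Z^2/X$. Its conditional expectation is
$$\sum_{u\in\langle\Pi\rangle}\frac{\gamma_u}u\,e(hu\theta)\prod_{p|u}\varpi((p-1)\theta).$$
The integers $u$ which are not squarefree contribute at most $2Z/X$, and we discard them. Now expand each factor $\varpi$ in its Fourier series. The term $u=1$, together with the terms $u=p$ and $k=-h$, gives $e(h\theta)\tau_h$. Let $W(\theta)$ be the sum of all the other terms. We have $\|W\|_A\le2Z$. So, to get $\|W\|_2\to0$, it suffices to show that $\sup_\xi|\hat W(\xi)|\to0$.

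A term with $u=p$ and $k\ne-h$ has frequency $(h+k)p-k$. For given $k$ and $\xi$, at most one prime $p$ gives the frequency $\xi$. So these terms contribute at most $2\|\varpi\|_A/X$ to $|\hat W(\xi)|$.

If $u$ is a product of $r\ge2$ distinct primes of $\Pi$, then $\sum_{p|u}p\le ru/X^{r-1}\le2u/X$. So $u$ contributes to $\hat W(\xi)$ only if $|\xi-hu|\le2Hu/X$, and it contributes at most $2/u$. The integers $u$ concerned exceed $X^2$ and lie in an interval whose endpoints have ratio $1+O(H/X)$. The sum of their inverses is $O(H/X)$. This proves (\ref{key}).

For $h>H$ we have $|\tau_h|=|\gamma_1|\le2$. For $h\le H$ we have $\hat\varpi(-h)=-1/\lambda$, and therefore
$$|\tau_h|=\Big|1-\frac1\lambda\sum_{p\in\Pi}\frac{e(-h(p-1)t)}p\Big|\le2 .$$
This quantity vanishes if $Qt\in\ZZ$, and it tends to $1$ by (\ref{vino}) if $t$ is irrational. Thus $\limsup_X\EE|G_h(t)|^2$ is always at most $4$, and it is at most $1$ if $h\le H$ and $t\notin{\cal E}$.

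We bound $f_{P,\theta}$ by extending its defining sum to all $h\ge1$. Since $|G_h|\le2Z$, Fatou's lemma gives
$$\limsup_X\,\EE\int f_{P,\theta}\,d\nu\le\frac1{2\pi^2}\Big(\sum_{h\le H}\frac{1+3/H}{h^2}+\sum_{h>H}\frac4{h^2}\Big)\le\frac1{12}+\frac1{2H}.$$
So some pair $(P,\theta)$ satisfies $\int f_{P,\theta}\,d\nu\le1/12+1/H$. By Lemma \ref{box} this proves the proposition. \fdm

\subsection{Construction of the sequence}

Let $\varepsilon>0$. Suppose that ${\cal S}$ does not meet the open convex set $U=\{f\in C[0,1]:\max f<1/12+\varepsilon\}$. By Lemma \ref{convex} and the Hahn--Banach theorem, there is a nonzero signed measure $\nu$ with
$$\sup_{f\in U}\int f\,d\nu\le\inf_{f\in{\cal S}}\int f\,d\nu .$$
The left side is finite, so $\nu$ is positive, and we may take it to be a probability measure. The left side then equals $1/12+\varepsilon$, which contradicts Proposition \ref{random}.

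Hence there is a pattern $(m_i,\theta_i)$ whose profile belongs to $U$. The profile depends continuously on the $\theta_i$, uniformly in $t$, because
$$\|\chi_t(m\cdot+\theta)-\chi_t(m\cdot+\theta')\|_2^2\le2|\theta-\theta'| .$$
Fix an irrational $x_0$, and choose integers $c_i$ such that $c_ix_0$ is close enough to $\theta_i$ modulo $1$. Then $\sup_t\sigma_x^2(\chi_t)<1/12+\varepsilon$ for all $x$ near $x_0$. Applying Proposition \ref{freeze} to the sequence (\ref{seq}), we obtain the following theorem.

\begin{thm}\label{sharp}
For every $\varepsilon>0$ there are a lacunary sequence of integers and an interval on which $(\Lambda^*)^2<1/12+\varepsilon$ almost everywhere. Thus $1/\sqrt{12}$ is the largest constant which bounds $\Lambda^*$ from below almost everywhere for all lacunary sequences.
\end{thm}

By Theorem \ref{lower} b), this constant is not attained, and the ratio $q$ must tend to $1$ as $\varepsilon$ tends to $0$.

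\section{Upper bounds}\label{upper}

The local variance also controls $\Lambda$ from above. The first lemma is the analogue for separated sequences of the usual martingale bound.

\begin{lem}\label{upsep}
For a separated sequence, $\Gamma^2\le\limsup_nV_n/n$ a.e.
\end{lem}
\Proof Let $F_m$ be the Fej\'er kernel, $\hat F_m(j)=(1-|j|/m)_+$. Let $n\le N$ and $m=\lfloor\frac43\beta_n\rfloor$. By (\ref{ann}), $R_{s,n}$ has degree at most $m$, and the spectrum of $R_{s,N}-R_{s,n}$ lies in $\{|j|\ge2m\}$. Hence
$$R_{s,n}=(2F_{2m}-F_m)*R_{s,N}\le2F_{2m}*R_{s,N}.$$
The Fej\'er maximal operator is of weak type $(1,1)$ and $\|R_{s,N}\|_1=1$. So $\mu\{\max_{n\le N}R_{s,n}>y\}\le C/y$ for $y>0$.

Fix rational numbers $u>0$ and $a>1$. Take $N=\lfloor a^j\rfloor$, $s=\pm\omega(N)/(N\sqrt u)$ and $y=(\log N)^a$. By the Borel--Cantelli lemma and (\ref{taylor}), almost everywhere and for large $j$,
$$\max_{n\le N}|sT_n|\le\tfrac12s^2V_N+a\log\log N+1 .$$
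If $\limsup V_n/n<u$, then $\frac12s^2V_N\le\log\log N$ for large $j$. It follows that $\Gamma\le\frac12(1+a)\sqrt{au}$. We let $a\to1$. \fdm

We will also use G\'al's theorem \cite{Ga49}: for distinct positive integers $m_1,\dots,m_M$,
\begin{equation}\label{gal}
\sum_{k,l}\frac{\gcd(m_k,m_l)^2}{m_km_l}\le CM(\log\log16M)^2 .
\end{equation}
Let $C(q)$ now denote the best upper constant in (\ref{phil}). The lower estimate in b) below is a variant of a construction of Berkes and Philipp \cite{BePh94}.

\begin{thm}\label{upthm}
a) For every $q>1$ we have $C(q)\le\frac12\sqrt{(q+1)/(q-1)}$, with equality when $q$ is an odd integer.

b) The ratio $C(q)/\log\log\frac1{q-1}$ stays between two positive constants as $q\to1$.
\end{thm}
\Proof For the upper estimates it suffices, by Theorem \ref{reduc}, to bound $\Lambda_\varphi$ for $\varphi=\chi_{a,b}^{[d]}$. With $t=b-a$ we have, for every integer $p\geq 1$,
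\begin{equation}\label{mult}
\sum_{h\ne0}|\hat\varphi(hp)|^2\le\sum_{h\ne0}\frac{\sin^2(\pi hpt)}{\pi^2h^2p^2}=\frac{\{pt\}(1-\{pt\})}{p^2}\le\frac1{4p^2}.
\end{equation}
Fix $0<\eta<1/(2d^2)$. Call a pair $k\le l$ {\it resonant} if $|n_l/n_k-p/r|\le\eta$ for some coprime integers $1\le p,r\le d$. These integers are then unique, and we put $a_{kl}=a_{lk}=1/(pr)$. For the other pairs we put $a_{kl}=0$. Consider the expansion
$$\varphi(n_kx)\varphi(n_lx)=\sum_{j,j'}\hat\varphi(j)\,\overline{\hat\varphi(j')}\,e((jn_k-j'n_l)x).$$
For a resonant pair, the terms with $j/j'=p/r$ form the slow part of the product. By (\ref{mult}) and the Cauchy--Schwarz inequality, their sum is at most $a_{kl}/4$ in modulus, whatever the value of $x$. All the other terms have a frequency larger than $\eta n_k$ in modulus.

So the blocks (\ref{blocks}) satisfy $Y_b^2=U_b+W_b$, where $|U_b|\le\frac14\sum a_{kl}$, the sum being over the pairs in the block, and where $W_b$ has its spectrum in $\{\eta\alpha_b<|j|\le2\beta_b\}$. The $W_b$ are uniformly bounded, and they are orthogonal when $|b-b'|$ exceeds a constant. By the strong law of large numbers for such sequences, $n^{-1}\sum_{b\le n}W_b\to0$ a.e. Lemma \ref{upsep} and (\ref{gaps}) now give
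\begin{equation}\label{upbd}
\Lambda_\varphi\le\frac12\Big(\sup_b\frac1L\sum_{(b-1)L<k,l\le bL}a_{kl}\Big)^{1/2}+\|\varphi\|_A\sqrt{g/L}\quad\hbox{a.e.}
\end{equation}

a) For a resonant pair, $pr\ge p/r\ge(1-\eta)q^{l-k}$. So
$$\sum_la_{kl}\le\frac1{1-\eta}\cdot\frac{q+1}{q-1},$$
and we let $L\to\infty$ and $\eta\to0$ in (\ref{upbd}). For an odd integer $q$, equality holds for $n_k=q^k$ by \cite{Fu08}.

b) Let $q\le2$ and $L_0=\lceil(q-1)^{-2}\rceil$. For each $k$, the indices $l$ with $|k-l|>L_0$ contribute at most $4q^{-L_0}/(q-1)\le4$ to $\sum_la_{kl}$. Every other pair lies in a window $(iL_0,(i+2)L_0]$, and at most $L/L_0+2$ windows are needed for one block.

In such a window, consider the graph whose edges are the resonant pairs $k<l$. Along a simple cycle, the product of the fractions $(p/r)^{\pm1}$ equals $1+O(L_0\eta)$ and has denominator at most $d^{2L_0}$. It is therefore equal to $1$ if $\eta$ is small enough in terms of $d$ and $q$. So on each connected component there are positive integers $m_k$ such that $m_l/m_k=p/r$ on the edges. They satisfy $m_l/m_k=(1+O(L_0\eta))\,n_l/n_k$, hence they are distinct for small $\eta$. Since $a_{kl}\le\gcd(m_k,m_l)^2/(m_km_l)$, inequality (\ref{gal}) bounds the contribution of the window by $CL_0(\log\log32L_0)^2$. Letting $L\to\infty$ in (\ref{upbd}), we get $C(q)\le C\log\log32L_0$.

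For the lower estimate let $y$ be a large integer. In (\ref{boxprof}), take for $P$ the odd primes up to $y$, and take $r=4\lceil\log_2y\rceil$, $\theta=0$ and $t=1/2$. All the terms are nonnegative. For odd $u,u'\le y$, the last fraction in (\ref{boxprof}) is at least $1-2r^{-1}\log_2y\ge1/2$. So the terms with $h=1$ show that the profile at $1/2$ is at least $c(\log y)^2$, with $c>0$ absolute.

The elements of ${\cal M}$ are at most $y^{yr}$. Hence the sequence (\ref{seq}) built on ${\cal M}$, with $c_i=0$ and $B$ large, satisfies (\ref{had}) as soon as $y^{yr}\le1/(q-1)$. By Proposition \ref{freeze} it has $\Lambda\ge\sqrt c\,\log y$ a.e. For the largest admissible $y$ we have $\log y\sim\log\log\frac1{q-1}$, which completes the proof. \fdm

\end{document}
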